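# Curves of Genus Two and Elliptic Polylogarithms of Higher Weight

Claude

*Autonomous unpublished manuscript*

*Math. Subj. Classification numbers:* 11 G 55, 19 E 15 (14 C 25, 14 H 52, 19 F 27).

## Introduction

Let $E$ be an elliptic curve over a field $K$. The elliptic polylogarithm is expected to describe motivic cohomology of the symmetric powers of $h^1(E)$. To make this precise, Goncharov [G1] attached to $E$ a complex $B(E/K,n+2)$ in each weight $n+2\ge2$. Write $E^{(n)}$ for the kernel of the sum $E^{n+1}\to E$, with its action of $\mathfrak S_{n+1}$. His Conjecture 9.5 b) predicts canonical isomorphisms

$$H^i\big(B(E/K,n+2)\big)\;\cong\;H^{n+i}_{\mathcal M}\big(E^{(n)},\mathbb Q(n+1)\big)^{\rm sgn}.\tag{$*$}$$

We take the conjecture in the form recorded in the introduction of [W2], where no restriction is put on $K$. In weight three and positive degrees, it is a theorem of Goncharov and Levin [GL], valid over any field.

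Our main result is that $(*)$ *is false in every weight at least four, for every elliptic curve over $\mathbb C$*. The failure occurs in degree $i=n+1$, and a change of target does not repair it: the left hand side has no canonical embedding into any motivic cohomology group. If $E$ is defined over $\mathbb Q$, the classes responsible are defined over $\mathbb Q(t)$. In positive characteristic, we find examples where the two sides are not even abstractly isomorphic. The precise statement is Theorem 3.3. Our method does not decide $(*)$ for number fields.

There are three steps in the proof.

1. Write $J(K)=E(K)\otimes\mathbb Q$. For a valuation with residue field $\kappa$, the Néron function defines a linear form on the elliptic Bloch group of weight two.

2. This form gives a residue map from $H^{n+1}(B(E/K,n+2))$ to the *full* exterior power $\Lambda^nJ(\kappa)$.

3. Motivic cohomology cannot detect the full exterior power once $n\ge2$. The obstruction comes from a curve of genus two with two independent maps to $E$.

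The same curves also give *functional equations*. For the elliptic dilogarithm, which has weight three, there is Bloch's relation [Bl], studied further in [GL], [Bo] and [BK]. In higher weight, we know of no earlier equations beyond the distribution relations. Theorem 6.3 provides them up to weight eight for every elliptic curve. This corresponds to the $7$-logarithm, the order reached by Gangl [Ga] in the classical case. For complex multiplication by $\mathbb Q(\sqrt{-2})$, we reach weight fourteen.

Section 1 introduces the curves. Section 2 proves a rigidity property of motivic cohomology, and does not involve polylogarithms. In section 3, we recall the complexes and state the main result. The residue is constructed in section 4, and section 5 completes the proof. Sections 6 and 7 concern functional equations, and depend only on section 1.

**Notation:** We write $A_{\mathbb Q}=A\otimes_{\mathbb Z}\mathbb Q$. Complexes, tensor products and exterior powers are taken over $\mathbb Q$.

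## 1. The curves of genus two

**1.1** For $c\ne\pm2$, let $X_c$ be the smooth projective curve
$$v^2=u^6+cu^3+1 .$$
Let $\zeta$ be a primitive cube root of unity. The automorphisms
$$\iota(u,v)=(u,-v),\qquad \sigma(u,v)=(1/u,\;v/u^3),\qquad r(u,v)=(\zeta u,v)$$
generate a dihedral group of order $12$. In the coordinates $y=u+1/u$ and $w=v(u+1)/u^2$, the quotient $X_c/\sigma$ is
$$w^2=(y+2)(y^3-3y+c),\qquad\text{with}\qquad j=\frac{6912\,(2c+5)^3}{(2-c)^3(2+c)} .$$
Every value of $j$ is taken at some $c\neq\pm2$.

**1.2 Lemma:** Let $E$ be an elliptic curve over an algebraically closed subfield $k_0$ of $\mathbb C$. There are a curve $X/k_0$ of genus two, with hyperelliptic involution $\iota$, and morphisms $\alpha,\beta:X\to E$ such that

i) $\alpha\circ\iota=-\alpha$ and $\beta\circ\iota=-\beta$;

ii) the pullbacks of an invariant differential by $\alpha$ and $\beta$ are linearly independent.

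**Proof:** Take $X=X_c$ with $X_c/\sigma\cong E$, the origin being the image of a Weierstraß point. Let $\alpha$ be the quotient map, and $\beta=\alpha\circ r$. The involution $\iota$ fixes the origin and acts by $-1$ on differentials, which gives i). The two pullbacks are non-zero multiples of $(1-u)\,du/v$ and $(1-\zeta u)\,du/v$. q.e.d.

**1.3** In section 7, we use the following pairs $(X,G)$ over $\mathbb C$.

(I) $X=X_c$, and $G$ is the dihedral group of 1.1.

(II) $X$ is Bolza's curve $v^2=u^5-u$, and $G=\operatorname{Aut}(X)\cong \mathrm{GL}_2(\mathbb F_3)$.

Let $G$ act on $V=H^0(X,\Omega^1)$ by $g\omega=(g^{-1})^*\omega$. Denote by $S$ the set of involutions in $G$ other than $\iota$. Its cardinality is $N=6$ in case (I), and $N=12$ in case (II).

Each $s\in S$ has a quotient of genus one, hence eigenvalues $1$ and $-1$ on $V$. Let $\omega_s$ be a fixed vector. Since $G$ preserves a Hermitian form, the lines $\mathbb C\omega_s$ are pairwise distinct.

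Fix $\sigma\in S$, as in 1.1 in case (I). Write $X/\sigma=\mathbb C/\Lambda$, with $\omega_\sigma$ the pullback of $dz$, and put $V_0=\mathbb Q[G]\,\omega_\sigma$. This space spans $V$ over $\mathbb C$, so we may choose all $\omega_s$ in $V_0$. The periods of a non-zero $\ell\in V_0$ lie in $\mathbb Q\Lambda$. Integration therefore defines
$$\pi_\ell:X\longrightarrow\mathbb C/\Lambda_\ell,\qquad \pi_\ell^*dz=\ell,$$
with $\Lambda_\ell$ commensurable with $\Lambda$. For $\ell=\omega_s$, we take the quotient map $\pi_s:X\to X/s=\mathbb C/\Lambda_s$.

In case (I), we have $\dim_{\mathbb Q}V_0=2$, because $1+r+r^2=0$ on $V$. In case (II), let $g(u,v)=(iu,e^{\pi i/4}v)$. Then $g-g^{-1}$ acts on $V$ as the scalar $\pm\sqrt{-2}$. So $\mathbb C/\Lambda$ has complex multiplication by $\mathbb Q(\sqrt{-2})$.

## 2. Biadditive maps to motivic cohomology

**2.1** Fix a countable algebraically closed field $k_0\subset\mathbb C$, a smooth $k_0$-variety $Y$, and integers $p,q$. For $U$ smooth over an extension field of $k_0$, put
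$$M(U)=H^p_{\mathcal M}(Y\times_{k_0}U,\mathbb Q(q)),\qquad M'(U)=H^{p-1}_{\mathcal M}(Y\times_{k_0}U,\mathbb Q(q-1)).$$
We use the following standard consequences of continuity, transfers, localization and homotopy invariance ([MVW], [R]).

(M1) $M$ commutes with filtered unions of fields. The group $M(F(U))$ is the direct limit of $M$ over the dense open subsets of $U$.

(M2) Field extensions induce injections on $M$ and on $M'$. For a Galois extension, the image consists of the invariants.

(M3) Let $Z$ be a smooth curve over an algebraically closed field $F$, and $x\in Z(F)$. There is a residue $\partial_x:M(F(Z))\to M'(F)$, which vanishes on classes extending over $x$. It is compatible with extension of $F$. Under a finite pullback, it is multiplied by the ramification index. For $c\in M(Z)$, the value $x^*c$ depends only on the image of $c$ in $M(F(Z))$.

(M4) For $F$ algebraically closed, a class in $M(F(u))$ without residues on $\mathbb A^1(F)$ comes from $M(F)$.

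**2.2 Lemma:** For a countable field $k_0\subset F\subset\mathbb C$, we have $M(\mathbb C)^{\operatorname{Aut}(\mathbb C/F)}=M(F)$.

**Proof:** By (M2), we may suppose $F$ algebraically closed. Write an invariant class as $y^*c$, where $U$ is a smooth connected $F$-variety, $c\in M(U)$, and $y\in U(\mathbb C)$ is generic over $F$. Choose $y'\in U(\mathbb C)$ generic over $F(y)$. Some automorphism of $\mathbb C/F$ sends $y$ to $y'$, whence $y^*c=y'^*c$.

By (M1) and (M2), $\mathrm{pr}_1^*c=\mathrm{pr}_2^*c$ on a dense open subset of $U\times U$. This subset meets $U\times\{y_0\}$ for some $y_0\in U(F)$. Thus $y^*c=y_0^*c$. q.e.d.

**2.3** Hyperelliptic curves are known to produce rational equivalences on abelian surfaces; see Gazaki and Love [GaL]. The next result shows that the corresponding relations are forced on *any* equivariant biadditive map.

**Proposition:** Let $(X,\alpha,\beta)$ over $k_0$ satisfy 1.2 i). Let $F\subset\mathbb C$ be a countable algebraically closed field containing $k_0$, and let
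$$b:E(\mathbb C)\times E(\mathbb C)\longrightarrow M(\mathbb C)$$
be biadditive and $\operatorname{Aut}(\mathbb C/F)$-equivariant. Then $b(\alpha(x),\beta(x))=0$ for all $x\in X(F)$.

**Proof:** Choose $(e,e')\in E^2(\mathbb C)$ generic over $F$. By 2.2, the class $b(e,e')$ lies in $M(F(e,e'))$. So it is the value of some $c\in M(U)$, with $U\subset E_F^2$ open and dense. By equivariance, $b$ agrees with $c$ at every point which is generic over $F$.

Let $F'$ be the algebraic closure of $F(e,e')$ in $\mathbb C$. Consider the four morphisms
$$f_{ij}:X_{F'}\longrightarrow E^2_{F'},\qquad x\longmapsto\big(e+i\alpha(x),\;e'+j\beta(x)\big),\qquad i,j\in\{0,1\}.$$
Let $X'$ be the open set on which all four take values in $U$, and put
$$c'=\sum_{i,j}(-1)^{i+j}f_{ij}^*c\;\in M(X').$$
Suppose that $x\in X(\mathbb C)$ is such that $(e,e')$ is generic over $F(x)$. Then the four points $f_{ij}(x)$ are generic over $F$. So $x$ lies in $X'$, and biadditivity gives
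$$x^*c'=b(\alpha(x),\beta(x)).\tag{1}$$
This applies to every $x\in X(F)$. It also applies to a point $\mathbf x$ which is generic over $F'$.

Put $\xi=b(\alpha(\mathbf x),\beta(\mathbf x))$, and let $u:X\to\mathbb P^1$ be the hyperelliptic map. An automorphism of $\mathbb C$ over $F(u(\mathbf x))$ sends $\mathbf x$ to $\mathbf x$ or to $\iota\mathbf x$. By 1.2 i), it fixes $\xi$. Lemma 2.2 shows that $\xi\in M(F(u))$.

By (1), the pullback of $\xi$ to $F'(X)$ is the class of $c'$, which extends over every point of $X(F)$. By (M3) and (M2), $\xi$ has no residues. Hence $\xi\in M(F)$ by (M4). Now (M3) and (1) give $b(\alpha(x),\beta(x))=\xi$ for all $x\in X(F)$. At a Weierstraß point, $\alpha(x)$ is torsion. Therefore $\xi=0$. q.e.d.

## 3. The elliptic motivic complexes

**3.1** Let $K$ be algebraically closed, of characteristic different from $2$ and $3$. Fix a Weierstraß equation of $E$, with first coordinate $\wp$ and discriminant $\Delta$. Write $J=J(K)$.

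The group $B_2(K)$ of [GL], section 2, tensored with $\mathbb Q$, is an extension
$$0\longrightarrow K^*_{\mathbb Q}\longrightarrow B_2(K)\longrightarrow \operatorname{Sym}^2J\longrightarrow0 .$$
It contains elements $\{P\}_2$ lifting $P\cdot P$, for $P\in E(K)$, with $\{0\}_2=0$. Call a pair $(P,Q)$ *admissible* if $P$, $Q$, $P+Q$ and $P-Q$ are all non-zero. For such a pair,
$$\{P+Q\}_2+\{P-Q\}_2-2\{P\}_2-2\{Q\}_2=\big((\wp(P)-\wp(Q))\,\Delta^{-1/6}\big)^{\varepsilon}\tag{2}$$
in $K^*_{\mathbb Q}$ ([GL], 4.5; [W1], 7.5). Here, $\varepsilon\in\mathbb Q^*$ depends only on the normalization.

**3.2** The complex $B(E/K,n+2)$ of [G1] starts in degree one, and has the shape
$$B_{n+2}\to B_{n+1}\otimes J\to\dots\to B_3\otimes\Lambda^{n-1}J\xrightarrow{\ \delta\ }B_2\otimes\Lambda^nJ\to J\otimes\Lambda^{n+1}J\to\Lambda^{n+2}J$$
(see [GL], 1.5 for $n=1$). For $j\ge3$, the space $B_j$ is spanned by symbols $\{P\}_j$. Up to non-zero rational factors, the differential is
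$$\{P\}_j\otimes w\longmapsto\{P\}_{j-1}\otimes P\wedge w ,$$
where $\{P\}_1=P$. On $B_2\otimes\Lambda^nJ$, it factors through $\operatorname{Sym}^2J\otimes\Lambda^nJ$. For a field which is not algebraically closed, one takes Galois invariants.

We shall only consider
$$\mathcal H_n(K):=H^{n+1}\big(B(E/K,n+2)\big),$$
the cohomology at $B_2\otimes\Lambda^nJ$. It does not depend on the relations imposed among the $\{P\}_j$ for $j\ge3$. For $f\in K^*$ and $w\in\Lambda^nJ$, the element $f\otimes w$ is a cocycle. We denote its class by $[f,w]$.

**3.3 Theorem:** Let $n\ge2$.

a) Let $E$ be an elliptic curve over a finitely generated field $k\subset\mathbb C$, and let $t\in\mathbb C$ be transcendental over $k$. There is an infinite-dimensional subspace $Z\subset\mathcal H_n(k(t))$ which injects into $\mathcal H_n(\mathbb C)$, and has the following property. For any smooth $\bar k$-variety $Y$ and any $p,q$, every $\operatorname{Aut}(\mathbb C/\bar k)$-equivariant linear map
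$$\theta:\mathcal H_n(\mathbb C)\longrightarrow H^p_{\mathcal M}(Y_{\mathbb C},\mathbb Q(q))$$
vanishes on $Z$.

b) Let $E$ be supersingular in characteristic at least $5$. Let $K$ be algebraically closed, of transcendence degree at least two over the prime field. Then $\mathcal H_n(K)$ is infinite-dimensional, while
$$H^{2n+1}_{\mathcal M}(E^{(n)}_K,\mathbb Q(n+1))^{\rm sgn}=0 .$$

**Remark:** Every elliptic curve over $\mathbb C$ descends to some $k$ as in a). A canonical isomorphism commutes with automorphisms of the field, so a) refutes $(*)$ over $\mathbb C$. Part b) refutes $(*)$ whatever meaning is given to the word "canonical".

## 4. Néron functions and residues

**4.1** The following is a variant of [W1], Proposition 7.1. Since $K$ is algebraically closed, one type of generator suffices.

**Lemma:** The kernel of $\mathbb Q[E(K)-\{0\}]\to\operatorname{Sym}^2J$, $\{P\}\mapsto P\cdot P$, is spanned by the elements
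$$\{P+Q\}+\{P-Q\}-2\{P\}-2\{Q\},\qquad (P,Q)\text{ admissible}.$$

**Proof:** Let $f:E(K)\to\mathbb Q$ satisfy $f(0)=0$, and the parallelogram law for admissible pairs. We have to show that $f$ is a quadratic form. For this, it is enough to prove the law for all pairs.

Let $P\ne0$, and choose $Q$ outside a suitable finite set. Comparing the laws for $(Q+P,Q)$ and $(Q,Q+P)$ gives $f(-P)=f(P)$.

Next, put $g(j)=f(Q+jP)$. The second differences of $g$ at $j=-1,0,1$ all equal $2f(P)$. Hence
$$g(2)+g(-2)-2g(0)=8f(P).$$
The left hand side equals $2f(2P)$. This follows from the law for $(Q,2P)$ if $2P\neq0$, and is trivial otherwise. Thus $f(2P)=4f(P)$. These two identities cover the pairs which are not admissible. q.e.d.

**4.2** Suppose that $E$ and its Weierstraß equation are defined over an algebraically closed field $k_0\subset K$. Let $\nu$ be a valuation of $K$, of any rank, which is trivial on $k_0$. Denote its ring by $\mathcal O$, its residue field by $\kappa$, and its value group by $\Gamma$. The group $\Gamma$ is a $\mathbb Q$-vector space. Reduction is a homomorphism
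$$E(K)=E(\mathcal O)\longrightarrow E(\kappa),\qquad P\longmapsto\bar P,$$
which is the identity on $E(k_0)$.

For $P\neq0$, let $\lambda(P)\in\Gamma$ be the valuation of an equation for the pullback of the divisor $(0)$ along $P:\operatorname{Spec}\mathcal O\to E$. By definition,
$$\bar P\ne0\ \Longrightarrow\ \lambda(P)=0.\tag{3}$$

For local fields, the next statement is found in [GL], 2.3 and in [W1], Theorem 3.2 c).

**Proposition:** There is a linear map $h:B_2(K)\to\Gamma$ which equals $\nu$ on $K^*_{\mathbb Q}$, and sends $\{P\}_2$ to $\varepsilon\lambda(P)$ for $P\ne0$.

**Proof:** The map $K^*_{\mathbb Q}\oplus\mathbb Q[E(K)-\{0\}]\to B_2(K)$ is surjective. By 4.1, its kernel is spanned by the relations (2). Since $\nu(\Delta)=0$, we need only check that
$$\nu(\wp(P)-\wp(Q))=\lambda(P+Q)+\lambda(P-Q)-2\lambda(P)-2\lambda(Q)$$
for admissible pairs. On $E\times E$, the function $\wp\circ\mathrm{pr}_1-\wp\circ\mathrm{pr}_2$ has divisor
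$$(\mathrm{pr}_1+\mathrm{pr}_2)^*(0)+(\mathrm{pr}_1-\mathrm{pr}_2)^*(0)-2\,\mathrm{pr}_1^*(0)-2\,\mathrm{pr}_2^*(0).$$
Pull back this equality along $(P,Q):\operatorname{Spec}\mathcal O\to E\times E$. q.e.d.

**4.3 Corollary:** For $n\ge1$, there is a linear map
$$\operatorname{res}_\nu:\mathcal H_n(K)\longrightarrow\Gamma\otimes\Lambda^nJ(\kappa),\qquad [f,w]\longmapsto\nu(f)\otimes\bar w .$$

**Proof:** On $B_2\otimes\Lambda^nJ$, take the tensor product of $h$ and reduction. It sends $\delta(\{P\}_3\otimes w)$ to a multiple of $\lambda(P)\otimes\bar P\wedge\bar w$. This vanishes by (3). q.e.d.

## 5. Proof of Theorem 3.3

**5.1** We begin with a). Put $k_0=\bar k$, and choose $(X,\alpha,\beta)$ as in 1.2. By 1.2 ii), the morphisms
$$\alpha,\ \beta,\ \mathrm{pr}_3,\dots,\mathrm{pr}_n:\ X\times E^{n-2}\longrightarrow E$$
are linearly independent over $\mathbb Z$. They are defined over a finitely generated field. By Néron's specialization theorem ([L], Chapter 9, §6), their values remain independent at some $\bar k$-point $(x,P_3,\dots,P_n)$. In other words,
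$$w:=\alpha(x)\wedge\beta(x)\wedge P_3\wedge\dots\wedge P_n\ \neq0\quad\text{in }\Lambda^nJ(\bar k).$$

Let $\theta$ be as in the theorem, and $f\in\mathbb C^*$. Let $F$ be the algebraic closure of $k(f)$ in $\mathbb C$. The map
$$b(P,Q)=\theta\,[f,\;P\wedge Q\wedge P_3\wedge\dots\wedge P_n]$$
is biadditive and $\operatorname{Aut}(\mathbb C/F)$-equivariant. Proposition 2.3 gives $\theta[f,w]=0$. The argument applies equally to the conjugates of $(X,\alpha,\beta)$ over $k$. Hence
$$\theta[f,w^\rho]=0\qquad\text{for all }f\in\mathbb C^*,\ \rho\in\operatorname{Gal}(\bar k/k).\tag{4}$$

**5.2** Let $k(\tau)$ be a finite extension of $k$ over which the $n$ points in $w$ are defined. For $j\in\mathbb Z$, put
$$\xi_j=\sum_{\rho:\,k(\tau)\to\bar k}\big[\,t-\tau^\rho-j,\ w^\rho\,\big],$$
where the sum runs over the $k$-embeddings. The cocycle defining $\xi_j$ is Galois invariant, so $\xi_j\in\mathcal H_n(k(t))$. By (4), $\theta(\xi_j)=0$.

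Extend the $(t-\tau-j)$-adic valuation of $\bar k(t)$ to a valuation $\nu_j$ of $\mathbb C$. The elements $\tau+j$ have distinct traces, hence are pairwise non-conjugate. By 4.3,
$$\operatorname{res}_{\nu_j}(\xi_i)=0\quad(i\ne j),\qquad \operatorname{res}_{\nu_j}(\xi_j)=\nu_j(t-\tau-j)\otimes w .$$
The last element is non-zero, since $\Lambda^nJ(\bar k)$ injects into $\Lambda^nJ(\kappa)$. Thus the $\xi_j$ are linearly independent in $\mathcal H_n(\mathbb C)$. Their span $Z$ proves a).

**5.3** We turn to b). The curve has an equation $y^2=\phi(x)$ over the algebraic closure $\mathbb F$ of the prime field. Choose $z,t\in K$ algebraically independent, and let $k_0$ be the algebraic closure of $\mathbb F(z)$.

Take infinitely many $c_i\in\mathbb F$ such that the polynomials $\phi(z+c_i)$ are pairwise coprime. The points with first coordinates $z+c_i$ are not torsion, and Galois acts on them through distinct quadratic characters. So $J(k_0)$ is infinite-dimensional. Let $\nu$ be trivial on $k_0$, with $\nu(t)\ne0$. By 4.3, the map $w\mapsto[t,w]$ embeds $\Lambda^nJ(k_0)$ into $\mathcal H_n(K)$.

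Now put $A=E^{(n)}_K$. Since $\dim A=n$, the Gersten complex shows that the product
$$\mathrm{CH}_0(A)_{\mathbb Q}\otimes K^*_{\mathbb Q}\longrightarrow H^{2n+1}_{\mathcal M}(A,\mathbb Q(n+1))$$
is surjective. The Albanese kernel of a supersingular abelian variety over an algebraically closed field is torsion [F]. Therefore
$$\mathrm{CH}_0(A)_{\mathbb Q}=\mathbb Q\oplus A(K)_{\mathbb Q}.$$
As a representation of $\mathfrak S_{n+1}$, this is a sum of the trivial representation and of copies of the standard one. The latter is irreducible of dimension $n\geq2$. So the sign character does not occur. q.e.d.

## 6. Eisenstein–Kronecker series

**6.1** Let $\Lambda\subset\mathbb C$ be a lattice of covolume $\pi A$. For $a,b\ge1$, define
$$L_{a,b}(z;\Lambda)=A^{a+b-1}\sum_{0\ne\mu\in\Lambda}\frac{\exp\big((z\bar\mu-\bar z\mu)/A\big)}{\mu^a\,\bar\mu^{\,b}} .$$
These are the elliptic polylogarithms of weight $a+b$. They are obtained by averaging single-valued classical polylogarithms of order $a+b-1$ [Z].

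The function $L_{1,1}$, defined as a distribution, is $-\log|z|^2$ plus a smooth function near $0$. The others are continuous, and smooth outside $\Lambda$. Termwise differentiation gives
$$\partial_zL_{a,b+1}=L_{a,b},\qquad\partial_{\bar z}L_{a+1,b}=-L_{a,b}.\tag{5}$$
For $c\in\mathbb C^*$ and $\Lambda\subset\Lambda'$, one has
$$L_{a,b}(cz;c\Lambda)=c^{\,b-1}\bar c^{\,a-1}L_{a,b}(z;\Lambda),\qquad L_{a,b}(z;\Lambda')=\sum_{t\in\Lambda'/\Lambda}L_{a,b}(z+t;\Lambda).\tag{6}$$
In particular, a non-zero endomorphism $c$ of $E=\mathbb C/\Lambda$ gives the *distribution relation*
$$\{cz\}-c^{\,b-1}\bar c^{\,a-1}\sum_{ct=0}\{z+t\}.$$
The case $c=-1$ is the parity relation.

**6.2 Definition:** A *functional equation* for $L_{a,b}$ on $E$ is a finite formal sum $\sum c_i\{z_i\}$ of morphisms from an irreducible variety $W$ to $E$, such that $\sum c_iL_{a,b}(z_i)=0$ on $W$. It is *trivial* if, over a finite extension of $\mathbb C(W)$, it is a linear combination of constant terms and distribution relations.

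To detect non-trivial equations, fix a non-constant $z_0:W\to E$. Send $\{z\}$ to $c^{\,b}\bar c^{\,a}$ if $dz=c\,dz_0$ with $c$ constant, and to $0$ otherwise. This linear form vanishes on constants and on distribution relations.

**6.3 Theorem:** a) Let $E$ be any complex elliptic curve, and $4\le a+b\le8$. Then $L_{a,b}$ satisfies non-trivial functional equations on $E$, in four independent variables and with rational coefficients.

b) If $E$ has complex multiplication by $\mathbb Q(\sqrt{-2})$, then $L_{1,b}$ and $L_{b,1}$ satisfy non-trivial functional equations in four variables for $3\le b\le13$.

The equations are written down in 7.2.

**6.4** We need an analogue of $L_{a,b}$ on a compact Riemann surface $X$. It is a special case of Goncharov's Hodge correlators [G2], and we define it directly.

Consider functions on $X$ which are smooth outside a finite set and have at most logarithmic singularities. We take them *modulo constants*. Given such a function $\varphi$ and $\omega\in V=H^0(X,\Omega^1)$, there is a continuous function $T_\omega\varphi$ of this kind with
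$$\partial(T_\omega\varphi)=\varphi\,\omega-\eta\qquad\text{for some }\eta\in V,\tag{7}$$
outside a finite set. Existence follows from Hodge theory and elliptic regularity. The difference of two solutions is continuous and harmonic outside a finite set, hence constant. Adding a constant to $\varphi$ only changes $\eta$. So $T_\omega$ is well defined, and linear in $\omega$. Define $\overline T_\omega$ in the same way from $\bar\partial$ and $\bar\omega$.

For a divisor $D$ of degree zero, let $g_D$ be its Green function. It is harmonic outside $D$, with singularity $-m\log|z|^2$ at a point of multiplicity $m$. For $D'$ of degree zero and disjoint from $D$, put
$$\mathcal L(D',D;\omega)=(-1)^{a-1}\big(T_\omega^{\,b-1}\,\overline T_\omega^{\,a-1}g_D\big)(D').$$
This is additive in $D$ and in $D'$. It is a *polynomial* in $(\omega,\bar\omega)$, homogeneous of bidegree $(b-1,a-1)$.

**6.5** For divisors on $\mathbb C/\Lambda$, write
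$$L\Big(\sum m_i(z_i),\sum m'_j(z'_j);\Lambda\Big)=\sum m_im_j'\,L_{a,b}(z_i-z_j';\Lambda).$$

**Proposition:** Let $\pi:X\to\mathbb C/\Lambda$ be non-constant, and $\omega=\pi^*dz$. For divisors of degree zero, with disjoint supports on $X$,
$$\mathcal L(D',\pi^*D_0;\omega)=L(\pi_*D',D_0;\Lambda),\qquad \mathcal L(\pi^*D_0,D;\omega)=L(D_0,\pi_*D;\Lambda).$$

**Proof:** On $\mathbb C/\Lambda$ itself, we have $\mathcal L(\cdot,\cdot\,;dz)=L(\cdot,\cdot\,;\Lambda)$ by (5).

Pullback and trace along $\pi$ preserve continuity and holomorphic forms. Also, $\pi_*(\varphi\omega)=(\pi_*\varphi)\,dz$. The characterization (7) therefore gives
$$T_\omega\pi^*=\pi^*T_{dz},\qquad \pi_*T_\omega=T_{dz}\pi_* ,$$
and likewise for $\overline T$. Finally, $\pi^*g_{D_0}=g_{\pi^*D_0}$ and $\pi_*g_D=g_{\pi_*D}$. The first formula follows by pullback, and the second by taking traces. q.e.d.

## 7. Proof of Theorem 6.3

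**7.1** Use case (I) of 1.3 for a), and case (II) for b). In both cases, we may write $E=\mathbb C/\Lambda$, after replacing $\Lambda$ by a commensurable lattice. In case (II), we suppose $a=1$; the other half of b) follows by complex conjugation.

Put $n=a+b-2\le N$. By 6.4, the function $\ell\mapsto\mathcal L(D',D;\ell)$ on $V_0$ is a binary form of degree $n$. In case (I), this holds because $V_0$ is a plane over $\mathbb Q$. In case (II), it holds because $a=1$.

Fix a non-zero alternating form $\langle\ ,\ \rangle$ on $V$, rational on $V_0$ in case (I). Choose $\gamma,\gamma'\in V_0$ subject to two conditions:

i) neither is an eigenvector of an automorphism of $X$ other than $1$ and $\iota$;

ii) the lines $\mathbb C\gamma$ and $\mathbb C\gamma'$ are not conjugate under $\operatorname{Aut}(X)$.

Each choice has to avoid only finitely many lines. For every $g\in G$, the set
$$\Sigma_g=\{\gamma,\ g\gamma'\}\cup\{\omega_s\mid s\in S\}$$
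then consists of $N+2$ pairwise non-proportional vectors. For $\ell\in\Sigma_g$, define
$$C_g(\ell)=\frac{\det(g)\,\langle\ell,\gamma'\rangle^{N-n}}{\prod_{\ell'\in\Sigma_g-\{\ell\}}\langle\ell,\ell'\rangle}\,,$$
where the determinant is taken on $V$. The use of an orbit of fibres, with weights of this kind, is modelled on Gangl's equation for the $7$-logarithm ([Ga], section 5).

**7.2** Let $P,P'\in\mathbb C/\Lambda_\gamma$ and $Q,Q'\in\mathbb C/\Lambda_{\gamma'}$ be in general position, and put
$$D=\pi_\gamma^*\big((P)-(P')\big),\qquad D'=\pi_{\gamma'}^*\big((Q)-(Q')\big).$$

**Proposition:** We have
$$\begin{aligned}\sum_{g\in G}\Big[\;&C_g(\gamma)\,L\big(\pi_{\gamma*}gD',\,(P)-(P');\,\Lambda_\gamma\big)\\ +\;&C_g(g\gamma')\,L\big((Q)-(Q'),\,\pi_{\gamma'*}g^{-1}D;\,\Lambda_{\gamma'}\big)\\ +\;&\tfrac12\sum_{s\in S}C_g(\omega_s)\,L\big(\pi_{s*}gD',\,\pi_{s*}D;\,\Lambda_s\big)\Big]=0 .\end{aligned}$$

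**Proof:** Apply Lagrange interpolation, at the $N+2$ points of $\Sigma_g$, to the form $\langle\ell,\gamma'\rangle^{N-n}\mathcal L(gD',D;\ell)$ of degree $N$. This gives
$$\sum_{\ell\in\Sigma_g}C_g(\ell)\,\mathcal L(gD',D;\ell)=0 .$$
Sum these identities over $g$. The divisor $D$ is a pullback by $\pi_\gamma$. The divisor $gD'$ is a pullback by $\pi_{\gamma'}\circ g^{-1}$, whose differential is $g\gamma'$. So by 6.5, the terms $\ell=\gamma$ and $\ell=g\gamma'$ give the first two lines.

For $s\in S$, we have $s\omega_s=\omega_s$ and $\det(s)=-1$. Hence
$$\langle\omega_s,sg\gamma'\rangle=-\langle\omega_s,g\gamma'\rangle,\qquad C_{sg}(\omega_s)=C_g(\omega_s).$$
In the sum of the terms $\ell=\omega_s$, we may therefore replace $gD'$ by
$$\tfrac12\,(gD'+sgD')=\tfrac12\,\pi_s^*\pi_{s*}gD'.$$
A last application of 6.5 gives the third line. q.e.d.

**7.3** Choose an integer $m\geq1$ such that $m\Lambda$ lies in all the lattices of 7.2. By (6), each value $L_{a,b}(z;\Lambda_\ell)$ is $m^n$ times a sum of values $L_{a,b}((z+t)/m;\Lambda)$. Thus 7.2 becomes a functional equation on $E$. The variety $W$ is a cover of an open part of the space of $(P,P',Q,Q')$, on which all the arguments are defined. In case (I), the coefficients are rational.

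It remains to prove non-triviality. Let $x:W\to X$ be a point of the fibre over $Q$. The argument
$$z_0=\pi_\gamma(x)-P,\qquad dz_0=\frac{\gamma}{\gamma'}(x)\,dQ-dP,$$
occurs in the first line of 7.2 for $g=1$, with coefficient $C_1(\gamma)\ne0$. By the test of 6.2, it suffices to show that no other term of 7.2 has an argument whose differential is a constant multiple of $dz_0$.

Arguments involving $P'$ or $Q'$ depend non-trivially on these variables, and are excluded. In the second and third lines, the coefficient of $dP$ is
$$-\frac{g\gamma'}{\gamma}(y)\qquad\text{or}\qquad-\frac{\omega_s}{\gamma}(y),$$
with $y$ in the fibre over $P$. Neither is constant, so these terms are excluded as well.

There remain the arguments $\pi_\gamma(gx')-P$, with $x'$ in the fibre over $Q$. Proportionality would mean that
$$x^*\gamma'=x'^*\gamma',\qquad x^*\gamma=x'^*g^*\gamma .$$
By 7.1 ii), this implies $x^*V=x'^*V$. For any basis $\omega_1,\omega_2$ of $V$, the function field of $X$ is generated by $u=\omega_1/\omega_2$ and $du/\omega_2$. So $x$ and $x'$ define the same subfield of $\mathbb C(W)$, and $x'=\psi\circ x$ for some $\psi\in\operatorname{Aut}(X)$.

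Then $\psi^*\gamma'=\gamma'$, which forces $\psi=1$ by 7.1 i). It follows that $g^*\gamma=\gamma$, whence $g=1$. The term is therefore the one we started with. q.e.d.
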